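\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pag}{p_{\rm ag}}

\begin{document}

\title{Sharp normal forms for semi-geostrophic parcels and exponentially
accurate balance in rotating shallow water}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the remainder in the Cotter--Reich normal form for a
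parcel in a rapidly rotating fluid. At Rossby number $\eps$ it is
$O(\eps|p|e^{-\sigma/\eps})$, where $p$ is the fast momentum and $\sigma$ is an
explicit integral of a bound for the complexified force. An example shows that
this estimate, and the resulting lifetime of geostrophic balance, are optimal up
to a constant factor.

The construction is uniform in the number of parcels, and so gives balance over
exponentially long times for regularised shallow-water equations. For the
inviscid shallow-water equations without regularisation, we construct a slow
manifold with error $O(e^{-c/\eps})$ over an advective time of order one.
Solutions starting on it remain smooth and balanced for advective times of order
$\eps^{-1/3}$.
\end{abstract}

\section{Introduction}

When the Rossby and Burger numbers have the same small size $\eps$, a rotating
shallow layer supports fast inertial oscillations and slow geostrophic motion.
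Cotter and Reich \cite{CR} showed that, for a parcel in a prescribed analytic
height field, a symplectic change of coordinates separates the two up to a
remainder $O(e^{-c/\eps})$ with some $c>0$. They extended this to a fixed number
of interacting parcels. They left the shallow-water equations open, and suggested
regularised equations as an intermediate case.

Exponential estimates for one fast phase go back to Neishtadt \cite{Ne}.
Versions for many resonant oscillators are in \cite{BGG,BG}, slow manifolds are
treated in \cite{GL,KW}, and the parcel model is studied further in \cite{GMO}.
The sharpest general upper bound that we know is Treschev's
\cite{Tr1}, \cite[Theorem~1]{Tr2}; see also \cite{Su}. It gives a remainder
$Ce^{-\alpha/\eps}$ on a compact set, with $C$ depending on the system, if the
averaged flow of a complex neighbourhood of that set stays in the domain of
analyticity for imaginary times up to $\alpha$. Neishtadt's example, recalled in
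\cite{KW}, shows that an exponential remainder is unavoidable. For evolution
equations, exponential estimates with a fractional power of $1/\eps$ in the
exponent are known for rapidly forced semilinear problems \cite{MS} and for the
viscous primitive equations \cite{TW1,TW2}. For inviscid shallow water, Cheng and
Tadmor \cite{CT} obtain a logarithmically long lifespan when rotation dominates
pressure, whereas here the two are comparable. Duch\^ene, Duran and Msheik
\cite{DDM} obtain uniform Sobolev bounds for well-prepared data, on time intervals
independent of $\eps$, in a class of limits that includes rapidly rotating shallow
water.

In this paper we first make the theorem of Cotter and Reich sharp. That the
exponent should be an imaginary travel time is Treschev's principle. What we add
is an estimate at the endpoint exponent, with the correct prefactor, valid for
every amplitude of the fast motion and uniform over a class of potentials, together
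with a matching lower bound. The proof replaces repeated averaging by one
boundary value problem of Cauchy--Riemann type. It combines the description of
gyration by loops (see \cite{Bu}), the Lyapunov--Perron method, used here in
imaginary time, and Moser's deformation argument \cite{Mo}. We then treat the
regularised equations and, by a different method, the shallow-water equations
themselves. We know of no earlier proof of exponentially accurate balance for the
latter.

Section~\ref{s:model} contains the normal form for one parcel and the proof of
its optimality. Section~\ref{s:particles} deals with particle methods and their
continuum limit, and section~\ref{s:swe} with the shallow-water equations.
Section~\ref{s:summary} lists what remains open. An energy estimate is proved in
the appendix.

\section{The parcel model}\label{s:model}

In the semi-geostrophic scaling the velocity $u$ and depth $h$ satisfy
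\begin{equation}\label{swe}
\eps D_tu=Ju-\nabla h,\qquad \partial_th+\nabla\cdot(hu)=0,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $D_t=\partial_t+u\cdot\nabla$. If the depth is a prescribed function $V$,
a parcel obeys
\begin{equation}\label{model}
\dot q=p,\qquad \dot p=Jp-\eps\nabla V(q)
\end{equation}
in the fast time $\tau=t/\eps$. Its departure from geostrophic balance is
$\pag=p+\eps J\nabla V(q)$.

\subsection{Hamiltonian formulation and hypotheses}

We use notation that also covers $N$ parcels $q=(q_1,\dots,q_N)$ with masses
$m_i>0$, $\sum m_i=1$. The matrix $J$ acts on each parcel, and gradients refer to
the bilinear form $\langle q,q'\rangle=\sum m_i\,q_i\cdot q_i'$. For complex
vectors put $\|q\|=\max_i|q_i|$ and $\|q\|_2^2=\sum m_i|q_i|^2$. When $N=1$ both
norms equal $|q|$.

Let $X=q+Jp$ be the guiding centre, $z=(X,p)$ and $\|z\|=\|X\|+\|p\|$. Then
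\eqref{model} is Hamiltonian, with
\[
H=K+\eps V(X-Jp),\qquad K=\tfrac12\langle p,p\rangle,\qquad
\Omega(z,z')=\langle Jp,p'\rangle-\langle JX,X'\rangle .
\]
This is the symplectic structure of \cite{CR} in other linear coordinates. The
flow of $K$ is the isometry
$\Rot_\theta z=e^{\theta\mathsf A}z=(X,e^{\theta J}p)$, and $\{R,K\}$ denotes the
derivative of $R$ along it. We write $\av$ for the mean over
$\theta\in\R/2\pi\mathbb Z$. The points $q_\theta(z)=X-Je^{\theta J}p$ form the
\emph{gyro-circle} of $z$, and the points $q_\theta(X,tp)$, $0\le t\le1$, form its
\emph{gyro-disc}.

Fix any set $\D\subset\R^{2N}$, and let $\D_\varrho$ be the set of complex points
at distance less than $\varrho$ from it. We assume that $V$ is real at real
points, is holomorphic on $\D_r$, and satisfies
\begin{equation}\label{hyp}
\begin{gathered}
\|\nabla V\|\le M_1(\varrho),\quad \|D\nabla V\|\le M_2(\varrho)
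\quad\text{on }\D_\varrho\quad(0<\varrho\le r),\\
M_1(r)\le\Gamma M_1(0),\qquad \int_0^rM_2(\varrho)\,d\varrho\le\Gamma M_1(0).
\end{gathered}
\end{equation}
Here $M_1>0$ and $M_2$ are continuous and nondecreasing, and $\Gamma\ge1$. Any
potential that is analytic near a compact set $\D$ satisfies \eqref{hyp} for some
$r$ and $\Gamma$. Define
\[
M=M_1(r),\qquad \sigma=\int_0^r\frac{d\varrho}{M_1(\varrho)}\ \ge\ \frac rM,
\qquad n=\frac r{\eps M}.
\]
Let $\K$ be the set of real $z$ whose gyro-disc lies in $\D$. If $\D=\R^{2N}$,
then $\K$ is the whole phase space.

\subsection{A sharp normal form}

The idea is to continue a whole gyro-orbit in imaginary time. In that direction
its nonconstant Fourier modes grow or decay exponentially, so boundary conditions
at distance $L$ are felt only to order $e^{-L}$. The bound on the force allows us
to take $L=\sigma/\eps-O(1)$.

\begin{theorem}\label{t:one}
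Let $N=1$ and assume \eqref{hyp}. There are constants $n_0$ and $C$, depending
only on $\Gamma$, such that for $n\ge n_0$ there is a real-analytic symplectic
change of coordinates $\Psi$ near $\K$ with
\begin{equation}\label{nf}
\begin{gathered}
H\circ\Psi=K+\eps G+R,\qquad \{G,K\}=0,\\
\|\Psi-\Id\|\le C\eps M,\qquad \|D\Psi-I\|\le C/n,\qquad
|G-\av V(q_\theta)|\le CM(\eps M+\|p\|_2)
\end{gathered}
\end{equation}
and
\begin{equation}\label{sharp}
|R|+|\{R,K\}|\le C\eps M\,|p|\,e^{-\sigma/\eps}\qquad\text{on }\K .
\end{equation}
\end{theorem}

\begin{proof}
Measure $q$ and $p$ in units of $\eps M$, and energy in units of $(\eps M)^2$.
Then $H=K+U(q)$ and $r$ becomes $n$. The force $\phi=\nabla U$ and its derivative
have majorants $\lambda_1,\lambda_2$ with
\[
\frac1\Gamma\le\lambda_1\le1,\qquad
\int_0^n\frac{d\varrho}{\lambda_1}=\frac\sigma\eps,\qquad
\int_0^n\lambda_2\,d\varrho\le\Gamma,\qquad
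\lambda_2(\varrho)\le\frac\Gamma{n-\varrho}.
\]
The last inequality follows from the preceding one by monotonicity. The
Hamiltonian $K+\mu U$ has vector field $\mathsf Az+\mu F_0(z)$, where
\[
F_\theta(z)=\Rot_{-\theta}F_0(\Rot_\theta z)
=-\bigl(J\phi(q_\theta),\,e^{-\theta J}\phi(q_\theta)\bigr).
\]
Put $\bar F=\av F_\theta$, and let $\K_j$ be the complex $j$-neighbourhood of
$\K$. All objects in Steps 1--4 depend holomorphically on $w\in\K_4$ and on
$\mu\in\mathbb C$ with $|\mu|<1+1/n$.

Let $B$ be a large constant depending on $\Gamma$, and take $n_0$ large in terms
of $B$. Put $\varkappa=1$; the value $4/\pi$ will be needed in
section~\ref{s:particles}. Define $Y$, $L$ and $\lambda$ by
\[
Y'=\varkappa(1+1/n)\lambda_1(Y),\quad Y(0)=B,\quad Y(L)=n-B,\qquad
\lambda(s)=\lambda_2(Y(|s|)).
\]
Since $1/\Gamma\le Y'\le3$ and $\sigma/\eps\le\Gamma n$, we have
\begin{equation}\label{L}
L\ge\max\Bigl\{\frac\sigma{\varkappa\eps}-C,\ \frac n6\Bigr\},\qquad
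\int_0^L\lambda\,ds\le\Gamma^2,\qquad
\lambda(s)\le\min\Bigl\{\frac\Gamma B,\ \frac{C(1+|s|)}n\Bigr\}.
\end{equation}
For the last bound, distinguish the cases $Y\le n/2$ and $Y>n/2$.

\emph{Step 1: a reference orbit.} We construct $\zeta^*(s)=(X^*,P^*)$ and a
scalar $\omega(s)$, for $|s|\le L$, such that
\begin{equation}\label{ref}
\begin{gathered}
\partial_s\zeta^*=i\mu\bar F(\zeta^*)+i(1-\omega)\mathsf A\zeta^*,\qquad
\zeta^*(0)=w,\\
q_\theta(\zeta^*(s))\in\D_{Y(|s|)-B/2},\qquad |\omega-1|\le2\lambda,\qquad
\|\partial_s\zeta^*\|\le4 .
\end{gathered}
\end{equation}
This is the only step that uses $N=1$. The $p$-component of $\bar F$ is
$J\nabla_p\av U(q_\theta)$. By the divergence theorem on the gyro-disc, it equals
$\nu Jp$, where
\[
\nu(X,p)=\int_0^1t\,\av\Delta U\bigl(q_\theta(X,tp)\bigr)\,dt .
\]
This identity extends analytically to $\K_n$, and $|\nu|\le\lambda_2(\varrho)$ if
the gyro-disc lies in $\D_\varrho$. For $w=(X,p)$ we set
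\[
P^*\equiv p,\qquad \partial_sX^*=-i\mu J\av\phi(q_\theta(X^*,p)),\qquad
\omega=1+\mu\nu(X^*,p).
\]
The gyro-disc starts in $\D_4$ and is translated with speed at most $Y'$ while it
lies in $\D_Y$. Hence it stays in $\D_{Y-B+4}$, and \eqref{ref} follows.

Replacing $w$ by $\Rot_\alpha w$ rotates $\zeta^*$ and leaves $\omega$ unchanged.
For real $w$ and $\mu$, the reflection $s\mapsto-s$ conjugates both.

\emph{Step 2: the boundary value problem.} Put
$\mathsf D=\partial_s+i\omega\partial_\theta$. On the cylinder
$[-L,L]\times\R/2\pi\mathbb Z$ we seek $z=\Rot_\theta(\zeta^*+\eta)$ with
\begin{equation}\label{CR}
\mathsf Dz=i\bigl(\mathsf Az+\mu F_0(z)\bigr),
\end{equation}
subject to the following conditions on the Fourier coefficients of $\eta$ in
$\theta$:
\begin{equation}\label{bc}
\eta_0(0)=0,\qquad \eta_k(L)=0\quad(k>0),\qquad \eta_k(-L)=0\quad(k<0).
\end{equation}
Equation \eqref{CR} is equivalent to
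\[
\mathsf D\eta=g[\eta]:=i\mu\bigl(F_\theta(\zeta^*+\eta)-\bar F(\zeta^*)\bigr)
+i(1-\omega)\mathsf A\eta .
\]
The function $g[0]$ has mean zero and $\|g[0]\|\le8$. On $\|\eta\|\le B/2$, the map
$g$ has pointwise Lipschitz constant $6\lambda(s)$.

Let $\eta=\mathcal Sg$ solve $\mathsf D\eta=g$ with \eqref{bc}. Then
$\eta_0=\int_0^sg_0$, and for $k\ne0$
\[
\eta_k(s)=\int_{L\operatorname{sgn}k}^s
\exp\Bigl(k\int_{s'}^s\omega\Bigr)g_k(s')\,ds' .
\]
For fixed $s'$, the sum of these integrands is a convolution in $\theta$. As
$\operatorname{Re}\omega\ge1/2$, Parseval's identity bounds the normalised $L^2$
norm of its kernel, and hence its $L^1$ norm, by $\gamma(s-s')$, where
$\gamma(t)=(e^{|t|}-1)^{-1/2}$. Therefore
\begin{equation}\label{green}
\|\eta(s,\theta)-\eta_0(s)\|\le
\int_{-L}^L\gamma(s-s')\sup_{\theta'}\|g(s',\theta')\|\,ds',\qquad
\int_\R\gamma=2\pi .
\end{equation}
Thus $\mathcal S$ extends from trigonometric polynomials to a bounded operator on
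continuous functions, holomorphic in $(w,\mu)$.

We use the norm $\sup\|\eta(s,\theta)\|/E(s)$, where
$E(s)=\exp(24\int_0^{|s|}\lambda)\le e^{24\Gamma^2}$. In this norm the mean part of
$\eta\mapsto\mathcal Sg[\eta]$ has Lipschitz constant $1/4$. By \eqref{green}, the
remaining part has Lipschitz constant at most $12\pi\Gamma e^{24\Gamma^2}/B$, and
$\mathcal Sg[0]$ has norm at most $16\pi$. For large $B$ the map is therefore a
contraction of the ball of radius $32\pi$, on which $\|\eta\|\le B/2$. We now fix
$B$.

The fixed point is holomorphic in $(w,\mu)$. By ellipticity of $\mathsf D$, it and
its $w$-derivatives are smooth for $|s|<L$. Uniqueness gives
\begin{equation}\label{equi}
z(s,\theta;\Rot_\alpha w)=z(s,\theta+\alpha;w).
\end{equation}
It also gives $z(-s,\theta)=\overline{z(s,\theta)}$ for real $w$ and $\mu$. Define
$\Phi_\mu(w)=z(0,0;w)$. This map is real, and $\Phi_0=\Id$.

\emph{Step 3: $\Phi_\mu$ is near the identity.} Let $\eta^1(\theta;w)$ be the
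solution with mean zero of $\partial_\theta\eta^1=F_\theta(w)-\bar F(w)$. On
$\K_{n/2}$ we have $\eta^1=O(1)$ and $D_w\eta^1=O(1/n)$. By \eqref{L} and
\eqref{ref},
\[
\|g[\eta]-\mathsf D(\mu\eta^1)\|\le C\lambda(s)(1+|s|)\le C(1+|s|)^2/n .
\]
The difference $\mathcal S\mathsf D\eta^1-\eta^1$ solves the homogeneous equation,
has mean zero, and has bounded Fourier data at $s=\pm L$. It is therefore
$O(e^{-L/2})$ at $s=0$. Hence \eqref{green} gives
\begin{equation}\label{first}
\Phi_\mu(w)=w+\mu\eta^1(0;w)+O(1/n).
\end{equation}
Cauchy estimates now give $D\Phi_\mu=I+O(1/n)$ and $\partial_\mu\Phi_\mu=O(1)$ for
$w\in\K_3$ and $0\le\mu\le1$.

\emph{Step 4: $\Phi_\mu^*\Omega$ is exactly rotation invariant.} Take directions
$e_0=\mathsf Aw$ and arbitrary $e_1,e_2$. Put $z_j=D_wz\,e_j$,
$\omega_j=D_w\omega\,e_j$ and $\Omega_{jl}=\Omega(z_j,z_l)$. Then $\omega_0=0$, and
$z_0=\partial_\theta z$ by \eqref{equi}. Differentiate \eqref{CR} with respect to
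$w$. Since its right-hand side is a Hamiltonian vector field, we obtain
\begin{equation}\label{Om}
\mathsf D\Omega_{jl}=-i\omega_j\Omega_{0l}+i\omega_l\Omega_{0j}.
\end{equation}
By \eqref{bc}, the functions $\Rot_{-\theta}z_j$ have no positive modes at $s=L$
and no negative modes at $s=-L$. The same is true of $\Omega_{jl}$, because
$\Omega$ is bilinear and rotation invariant.

For $j=0$ the right-hand side of \eqref{Om} is zero. Each nonzero mode of
$\Omega_{0l}$ therefore solves a homogeneous first-order ODE and vanishes at one
end, so it vanishes identically. The right-hand side of \eqref{Om} is then
independent of $\theta$ for all $j,l$, and the same argument applies to
$\Omega_{12}$. At $s=0$, in view of \eqref{equi}, this says that
$\Omega_\mu:=\Phi_\mu^*\Omega$ is invariant under every $\Rot_\theta$.

\emph{Step 5: a symplectic correction.} For $0\le\mu\le1$ put
\[
\xi_\mu=(D\Phi_\mu)^{-1}\partial_\mu\Phi_\mu,\qquad
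\bar\xi_\mu=\av\,\Rot_{-\theta}\,\xi_\mu\circ\Rot_\theta .
\]
Since $\eta_0(0)=0$, we have $\av\Rot_{-\theta}\Phi_\mu(\Rot_\theta w)=w$.
Differentiating in $\mu$ and using Step 3, we find $\bar\xi_\mu=O(1/n)$. The flow
$\chi_\mu$ of $-\bar\xi_\mu$ thus maps $\K_2$ into $\K_3$, commutes with
$\Rot_\theta$, and equals $\Id+O(1/n)$.

The Lie derivative of $\Omega_\mu$ along $\xi_\mu$ is $\partial_\mu\Omega_\mu$.
Averaging this identity and using Step 4, we see that the same holds for
$\bar\xi_\mu$. Hence $\chi_\mu^*\Omega_\mu=\Omega$, and $\Psi=\Phi_1\circ\chi_1$ is
symplectic. It satisfies \eqref{first} with $\mu=1$, so $D\Psi=I+O(1/n)$ on $\K_1$.
If two points of $\K_{1/2}$ have the same image, then \eqref{first} shows that they
are $O(1)$ apart, and then that they are $O(1/n)$ apart. The bound on $D\Psi$ makes
them equal, so $\Psi$ is injective there.

\emph{Step 6: the remainder.} Define $G$ by
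$K+\eps G=\av H\circ\Psi\circ\Rot_\theta$. Then \eqref{nf} holds, the bound on $G$
being a consequence of that on $\Psi-\Id$. For $w\in\K_2$ and $\mu=1$ put
$\mathcal H(s,\theta)=H(z(s,\theta;\chi_1(w)))$. Then
$\mathcal H(0,\theta)=H(\Psi(\Rot_\theta w))$, so
\[
|R(w)|+|\{R,K\}(w)|\le\sum_{k\ne0}(1+|k|)\,|\mathcal H_k(0)| .
\]
By \eqref{CR} and conservation of energy, $\mathsf D\mathcal H=0$. Consequently
$\mathcal H_k(s)=\mathcal H_k(0)\exp(k\int_0^s\omega)$, and so
$|\mathcal H_k(0)|\le e^{-|k|(L-2\Gamma^2)}|\mathcal H_k(L\operatorname{sgn}k)|$.

On each boundary circle the oscillation of $\mathcal H$ is at most
$C(1+\|P^*\|_2)$. Indeed, $\eta$ is bounded, $K(\Rot_\theta\zeta^*)$ does not
depend on $\theta$, and $|\partial_\theta U(q_\theta(\zeta^*))|\le\|P^*\|_2$. Thus
\begin{equation}\label{rem}
|R|+|\{R,K\}|\le C\bigl(1+\max_\pm\|P^*(\pm L)\|_2\bigr)
e^{-\sigma/(\varkappa\eps)}\qquad\text{on }\K_2 .
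\end{equation}
Here $\|P^*\|_2\le|p|+1$, which gives \eqref{sharp} for $|p|\ge1$. Both $R$ and
$\{R,K\}$ vanish at $p=0$, since these points are fixed by $\Rot_\theta$. For
$0<|p|<1$ we apply the Schwarz lemma on the disc $t\mapsto(X,tp/|p|)$, $|t|<2$,
which lies in $\K_2$. Restoring the units completes the proof.
\end{proof}

If $\D=\R^{2N}$, the bound on $D\Psi$ makes $\Psi$ a global diffeomorphism. We then
write $(X_\eps,p_\eps)=\Psi^{-1}(X,p)$.

\begin{corollary}\label{c:one}
Let $\D=\R^2$ in Theorem~\ref{t:one}. Every solution satisfies, for all $\tau$,
\begin{gather}
\bigl||p_\eps(\tau)|-|p_\eps(0)|\bigr|\le C\eps M\,|\tau|\,e^{-\sigma/\eps},
\label{drift}\\
\|\pag-p_\eps\|_2\le C(\eps M+\|p_\eps\|_2)/n .\label{pag}
\end{gather}
In particular, if $\pag(0)=O(\eps^2)$, then $\pag(\tau)=O(\eps^2)$ for
$|\tau|\le\eps e^{\sigma/\eps}$.
\end{corollary}

\begin{proof}
The derivative of $|p_\eps|^2/2$ is $\{K,R\}$, so \eqref{sharp} gives
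\eqref{drift}. We prove \eqref{pag} for any $N$, in the units of the preceding
proof. At real points $D\phi$ is symmetric, so its $\|\cdot\|_2$ operator norm is
its spectral radius, which is at most $C/n$. Replacing $\phi(q_\theta)$ by
$\phi(X)$ in the definition of $\eta^1$ therefore gives
$\eta^1(0;X,p)=(0,-J\phi(X))+O(\|p\|_2/n)$ in $\|\cdot\|_2$. By \eqref{first},
\[
p=p_\eps-J\phi(X_\eps)+O\bigl((1+\|p_\eps\|_2)/n\bigr).
\]
Finally $\|q-X_\eps\|_2\le C+\|p_\eps\|_2$, so $\phi(X_\eps)$ may be replaced by
$\phi(q)$.
\end{proof}

\subsection{Optimality}

For a lower bound we let the parcel drift across a weak ripple at exactly the
inertial frequency. This is the familiar resonance of a gyrating particle with a
plane wave \cite{ZSUC}, used in the spirit of Neishtadt's example.

\begin{proposition}\label{p:opt}
Let $a,r>0$ and $k=1/(\eps a)$, with $kr\ge5$. The potential
\[
V(q)=a\,q_x+ak^{-1}e^{-kr}\cos kq_y
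\]
satisfies \eqref{hyp} with $\D=\R^2$, $\Gamma=2$, $M=2a$ and
$r/a-\eps\le\sigma\le r/a$. The solution with $q(0)=0$ and $\pag(0)=0$ satisfies
\begin{equation}\label{lower}
|\pag(\tau)|\ge\tfrac14\eps a\,(\tau-5)\,e^{-kr}
\qquad\text{for }0\le\tau\le\tfrac14e^{kr}.
\end{equation}
Moreover, let $H\circ\Psi=K+\eps G+R$, $\{G,K\}=0$, be any symplectic normal form
for which $|p_\eps-\pag|\le\eps a/100$ along this solution. Then
\[
\sup\frac{|\{R,K\}|}{|p|}\ge\frac1{50}\,\eps M\,e^{-\sigma/\eps}.
\]
\end{proposition}

\begin{proof}
Take $M_1(\varrho)=a(1+e^{-k(r-\varrho)})$ and
$M_2(\varrho)=ake^{-k(r-\varrho)}$. The bounds on $\sigma$ follow from
$1-x\le(1+x)^{-1}\le1$.

Use $\eps a$ as the unit of length, and put $\delta=e^{-kr}$ and $\xi=p_x$. The
equations give $X_y=\tau$, $q_y=\tau+\xi$, $\pag=(\xi-\delta\sin q_y,\dot\xi)$ and
\[
\ddot\xi+\xi=\delta\sin(\tau+\xi),\qquad \xi(0)=\dot\xi(0)=0 .
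\]
The function $\alpha=(\xi+i\dot\xi)e^{i\tau}$ satisfies
$\dot\alpha=i\delta e^{i\tau}\sin(\tau+\xi)$. On the stated interval this gives
$|\xi|\le|\alpha|\le\delta\tau\le1/4$, and hence
$-\operatorname{Re}\dot\alpha\ge\delta(\sin^2\tau-1/4)$. Integration yields
$|\alpha|\ge\delta(\tau-1)/4$, which implies \eqref{lower}.

At $\tau=e^{kr}/4$ we have $|\pag|\ge\eps a/20$. So $|p_\eps|$ has increased by at
least $3\eps a/100$, and its rate of change is bounded by the supremum in question.
It remains to use $e^{-kr}\ge e^{-1-\sigma/\eps}$.
\end{proof}

Thus \eqref{sharp}, \eqref{drift} and the time $\eps e^{\sigma/\eps}$ are optimal
up to constant factors, as estimates over the class \eqref{hyp}. The extremal
potential depends on $\eps$, and a particular fixed potential may behave better.

\section{Particle methods and their continuum limit}\label{s:particles}

Different parcels have different frequency shifts, which a single function
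$\omega$ cannot absorb. This costs at most a factor $\pi/4$ in the exponent. It
costs nothing when the velocities $dq_i/dt$ are bounded, as the semi-geostrophic
scaling presupposes.

\begin{theorem}\label{t:many}
Assume \eqref{hyp}, with any number of parcels and any masses.
\begin{enumerate}
\item[(a)] For $n\ge n_0(\Gamma)$ there is a real-analytic symplectic change of
coordinates near $\K$ satisfying \eqref{nf} and
\[
|R|+|\{R,K\}|\le C\eps M\,(r+\|p\|_2)\,e^{-\pi\sigma/(4\eps)}\qquad\text{on }\K.
\]
\item[(b)] Given $A>0$ and $n\ge n_0(\Gamma,A)$, there is such a change of
coordinates near $\K\cap\{\|p\|\le A\eps M\}$ for which, on that set,
\[
|R|+|\{R,K\}|\le C\eps M\,\|p\|\,e^{-\sigma/\eps}.
\]
\end{enumerate}
The constants depend only on $\Gamma$ and, in (b), on $A$.
\end{theorem}

\begin{proof}
Only Step 1 of the proof of Theorem~\ref{t:one} has to be replaced. Take
$\omega\equiv1$, so that $\partial_s\zeta^*=i\mu\bar F(\zeta^*)$.

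For (a), observe that
\[
\partial_sq_\theta(\zeta^*)=\frac{i\mu J}{2\pi}\int_0^{2\pi}
\bigl(e^{(\theta-\theta')J}-I\bigr)\phi(q_{\theta'}(\zeta^*))\,d\theta' .
\]
The norm of $e^{\alpha J}-I$ is $2|\sin(\alpha/2)|$, whose mean is $4/\pi$. Hence
\eqref{ref} holds with $\varkappa=4/\pi$. Since
$\|P^*\|_2\le\|p\|_2+1+2L\le\|p\|_2+Cn$, the claim follows from \eqref{rem}.

For (b), take $\varkappa=1$ and replace $\K$ by the smaller set. Suppose that the
gyro-disc of $\zeta^*$ has so far remained in $\D_Y$. Then
$\|\partial_sX^*\|\le Y'$. Since $\av e^{-\theta J}\phi(X^*)=0$, we also have
$\|\partial_sP^*\|\le2\lambda\|P^*\|$, and so
$\|P^*\|\le A':=(A+4)e^{2\Gamma^2}$. The disc therefore lies in $\D_{Y-B+4+A'}$.
For $B\ge2(4+A')$ this closes the argument and gives \eqref{ref}. We conclude with
\eqref{rem} and the Schwarz lemma as before.
\end{proof}

Part (b) is optimal for every $N$, as is seen by giving each parcel the potential
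of Proposition~\ref{p:opt}.

A particle method with an even shape function $\psi$ has
$V=\frac12\sum_{i,j}m_im_j\psi(q_i-q_j)$. Suppose that $\psi$ is real analytic and
extends to $|\operatorname{Im}x|<2r$ with $|\nabla\psi|\le M$ and with bounded
second derivatives. Then \eqref{hyp} holds on $\D=\R^{2N}$ with $\sigma=r/M$, and
$\Gamma$ depends only on $\psi$ and $r$.

The continuum version is \eqref{swe} on $\R^2$, with unit total mass and with
$\nabla h$ replaced by $\nabla\psi*h$ in the momentum equation. In Lagrangian form
it reads
\begin{equation}\label{reg}
\ddot q(b)=J\dot q(b)-\eps\int\nabla\psi\bigl(q(b)-q(b')\bigr)\,dm(b'),
\end{equation}
where $m$ is the mass distribution on labels and $\|\cdot\|_2$ is now the norm of
$L^2(m)$.

\begin{corollary}\label{c:reg}
Let $\eps$ be small in terms of $\psi$, $r$ and $A$. Every solution of the particle
method, and every $L^2(m)$ solution of \eqref{reg}, with
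$\|\pag(0)\|_2\le A\eps^2$ satisfies
\[
\|\pag(\tau)\|_2\le C\eps^2\qquad\text{for }|\tau|\le\eps^3e^{\pi r/(4M\eps)} .
\]
The constant depends only on $\psi$, $r$ and $A$.
\end{corollary}

\begin{proof}
For finite $N$, \eqref{pag} gives $K(p_\eps(0))\le C\eps^4$. While
$\|p_\eps\|_2\le1$, Theorem~\ref{t:many}(a) bounds the rate of change of
$K(p_\eps)$ by $C\eps e^{-\pi r/(4M\eps)}$. So $K(p_\eps)\le C\eps^4$ on the stated
interval, and \eqref{pag} gives the claim.

The right-hand side of \eqref{reg} is globally Lipschitz in $L^2(m)$. Approximate
the initial data by simple functions. The resulting solutions are finite particle
systems, and they converge in $L^2(m)$ on each bounded time interval. The estimate
does not depend on $N$ or the masses, so it passes to the limit.
\end{proof}

\section{The shallow-water equations}\label{s:swe}

We now consider \eqref{swe} itself on the torus $\mathbb T^2$, in the advective
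time $t$. The force loses derivatives, so the preceding method does not apply.
Instead we invert the potential vorticity
\[
Q=(1+\eps\curl u)/h,\qquad \curl u=\nabla\cdot Ju,
\]
an idea that is classical in balance theory (see \cite{MN}). For an arbitrary pair
$(u,h)$, define the residuals $r_1=\eps D_tu-Ju+\nabla h$ and
$r_2=D_th+h\nabla\cdot u$. Taking the curl of $r_1$ gives
\begin{equation}\label{pv}
\curl r_1=h\,D_tQ+Q\,r_2 .
\end{equation}
For $g=\sum g_ke^{ik\cdot x}$ we write
$|g|_\rho=\sum(1+|k|)e^{\rho|k|}|g_k|$.

\begin{theorem}\label{t:swe}
Let $Q_*$ be any positive real-analytic function on $\mathbb T^2$. There are
positive constants $\rho,\delta,T_0,c,C,\eps_0$, depending only on $Q_*$, such that
the following holds for $0<\eps<\eps_0$.

To each real $Q$ with $|Q-Q_*|_{\rho/4}\le\delta/2$ one can assign an analytic
state $\mathcal B_\eps(Q)=(u,h)$ with potential vorticity $Q$ and
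\begin{equation}\label{geo}
\|h-1/Q\|_{H^3}+\|u+J\nabla h\|_{H^3}\le C\eps .
\end{equation}
Let $\mathcal M_\eps$ be the set of these states. If $|Q_0-Q_*|_\rho\le\delta/4$,
then the solution of \eqref{swe} with initial value $\mathcal B_\eps(Q_0)$ is
smooth for $|t|\le c\eps^{-1/3}$, and
\[
\operatorname{dist}_{H^3}\bigl((u,h)(t),\mathcal M_\eps\bigr)\le
\begin{cases}
Ce^{-c/\eps},&|t|\le T_0,\\
Ce^{-c/\sqrt{\eps|t|}},&T_0\le|t|\le c\eps^{-1/3}.
\end{cases}
\]
\end{theorem}

The depth is not assumed to be close to a constant. The proof uses two lemmas. The
first constructs slow approximate solutions, with a cut-off $\Lambda$ that trades
accuracy for time.

\begin{lemma}\label{l:approx}
There are $\rho,\delta,\kappa>0$ and, for small $\eps$, maps $\mathcal B_\eps$ as in
\eqref{geo} with the following property. Let $1\le\Lambda\le\kappa^2/\eps$ and
$|Q_0-Q_*|_\rho\le\delta/4$, and put $\beta=\min\{1,\eps\Lambda^2\}$. Then on
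$|t|\le\kappa\rho/(8\beta)$ there is a smooth real pair $(\bar u,\bar h)$, with
potential vorticity $\bar Q$ and residuals $r_1,r_2$, such that:
\begin{enumerate}
\item[(i)] $\bar Q(0)=Q_0$ and $|\bar Q(t)-Q_*|_{\rho/4}\le\delta/2$;
\item[(ii)] $\bar u$, $\bar h$, $1/\bar h$ and $\bar Q$ are bounded in
$C^4(\mathbb T^2)$, and $\bar h>0$;
\item[(iii)] $\|r_1\|_{H^3}+\|r_2\|_{H^3}
+\|(\bar u,\bar h)-\mathcal B_\eps(\bar Q)\|_{H^3}\le Ce^{-c\Lambda}$.
\end{enumerate}
All bounds are uniform in $t$, $\eps$, $\Lambda$ and $Q_0$.
\end{lemma}

\begin{proof}
Choose $\rho\le1$ so that $Q_*$ is holomorphic, with positive real part, near
$|\operatorname{Im}x|\le2\rho$. The radius $\varrho$ below ranges over
$[\rho/8,\rho]$.

\emph{Step 1: spaces of Cauchy--Kovalevskaya type.} For $S>0$ and
$m\in\{-1,0,1\}$, let $\A^m(\varrho,S)$ consist of the series
$g=\sum_{j\ge0,\,k\in\mathbb Z^2}g_{jk}t^je^{ik\cdot x}$ with finite norm
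\[
\|g\|_m=\sum(1+|k|)^m|g_{jk}|W_\varrho(j,k),\qquad
W_\varrho(j,k)=\max_{0\le s\le\varrho/2}(Ss)^je^{(\varrho-s)|k|}.
\]
(These norms are unrelated to those of section~\ref{s:model}.) They increase with
$\varrho$ and $S$. The weight is submultiplicative, so
$\|gg'\|_m\le\|g\|_{|m|}\|g'\|_m$. The choice $s=\varrho/2$ shows that $\|g\|_0$
controls every spatial $C^l$ norm for $|t|\le S\varrho/2$.

The maximum is attained at $s_j=\min\{\varrho/2,j/|k|\}$, with $s_j=\varrho/2$ if
$k=0$. Since $|k|(s_{j+1}-s_j)\le1$, we have
$e^{-1}Ss_{j+1}\le W_\varrho(j+1,k)/W_\varrho(j,k)\le Ss_{j+1}$. This gives
\begin{equation}\label{ck}
\Bigl\|\int_0^tg\Bigr\|_1\le2S\|g\|_0,\qquad
jW_\varrho(j-1,k)\le CS^{-1}(j+|k|)W_\varrho(j,k).
\end{equation}
Halving $s$ gives
\begin{equation}\label{tail}
W_{\varrho/2}(j,k)\le2^{-j}e^{-\varrho|k|/4}W_\varrho(j,k).
\end{equation}
Finally, $W_{\varrho/2}(j,k)\le(S\varrho/4)^je^{\varrho|k|/2}$. By the binomial
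theorem, a time translation by $|t_0|\le S\varrho/4$ therefore maps
$\A^m(\varrho,S)$ into $\A^m(\varrho/2,S)$ with norm at most one.

\emph{Step 2: inversion.} Put $\mathcal L=Q_*-\eps\Delta$ and
$b_k=(Q_*+\eps|k|^2)^{-1}$. By Cauchy estimates, $b_k$ and its first two
derivatives have $\A^1$ norm at most $C/(1+\eps|k|^2)$. Define
$P(t^je^{ik\cdot x})=b_kt^je^{ik\cdot x}$. Then $\mathcal LP-I$ multiplies this
monomial by $-\eps(2ik\cdot\nabla b_k+\Delta b_k)$.

On a weighted $\ell^1$ space an operator norm can be computed on monomials. Hence
$\mathcal LP-I$ has norm $O(\sqrt\eps)$ on $\A^{\pm1}$. Also, $P$ has norm $O(1)$
on $\A^1$ and norm $O(1/\eps)$ from $\A^{-1}$ to $\A^1$. As $\mathcal L$ is
positive, and so injective, a Neumann series gives
\[
\|\mathcal L^{-1}g\|_1\le C\|g\|_1,\qquad
\|\eps\mathcal L^{-1}\nabla\cdot a\|_1\le C\|a\|_0 .
\]
Fix a small $\delta$. On the set
$\mathcal U=\{(Q,a):\|Q-Q_*\|_1\le\delta,\ \|a\|_0\le1\}$, a second Neumann series
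gives a unique solution of
\begin{equation}\label{inv}
(Q-\eps\Delta)h=1+\eps\nabla\cdot a,\qquad Ju=\nabla h+a .
\end{equation}
The maps from $\mathcal U$ to $h\in\A^1$, $u\in\A^0$ and $1/Q\in\A^1$ are bounded
and Lipschitz, uniformly in $\eps$ and $S$. Moreover $Qh=1+\eps\curl u$, so $(u,h)$
has potential vorticity $Q$. Since $J\nabla Q\cdot\nabla Q=0$, we also have
\begin{equation}\label{cancel}
u\cdot\nabla Q=-\bigl[J\bigl(Q^{-1}\nabla(Qh)+a\bigr)\bigr]\cdot\nabla Q .
\end{equation}

\emph{Step 3: a fixed point.} Put $S=\kappa/\beta$, and let $\Pi$ be the projection
onto the monomials with $j\le\Lambda$ and $|k|\le\Lambda$. Given a real $Q_1$ with
$|Q_1-Q_*|_\varrho\le\delta/2$, define $\mathcal F(Q,a)=(\hat Q,\hat a)$ on
$\mathcal U$ by
\[
\hat a=\eps(\partial_t+u\cdot\nabla)\Pi u,\qquad
\hat Q=Q_1+\int_0^t\bigl[J\bigl(Q^{-1}\nabla\Pi(Qh)+\hat a\bigr)\bigr]
\cdot\nabla Q .
\]
We say that a map is \emph{controlled by} $x$ if its size and its Lipschitz
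constant on $\mathcal U$ are at most $Cx$, with $C$ independent of $\kappa$.

By \eqref{ck}, $\hat a$ is controlled in $\A^0$ by $\eps\Lambda(1+1/S)$. The term
$\nabla\Pi(Qh)$ is controlled in $\A^0$ by $1$. It equals $\eps\nabla\Pi\curl u$,
so it is also controlled by $\eps\Lambda^2$, and hence by $\beta$. By \eqref{ck}
again, $\hat Q-Q_1$ is controlled in $\A^1$ by $S\beta+\eps\Lambda(S+1)$.

Now $S\ge\kappa$ and $\eps\Lambda\le\min\{\beta,\kappa^2\}$, so both $\hat a$ and
$\hat Q-Q_1$ are controlled by $\kappa$. We fix $\kappa$ so small that $\mathcal F$
maps $\mathcal U$ into itself, with Lipschitz constant $1/2$ and with
$\|\hat Q-Q_1\|_1\le\delta/4$. Its fixed point is real.

Let $\mathcal F_*$ denote this map for $\varrho=\rho/4$ and
$\Lambda=\Lambda_*:=\kappa^2/\eps$. For small $\eps$ it has $S=\kappa$. We define
$\mathcal B_\eps(Q_1)$ to be the value at $t=0$ of the pair $(u,h)$ belonging to
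its fixed point. We have $h-1/Q=\eps Q^{-1}\curl u$ and
$u+J\nabla h=-\eps JD_t\Pi u$, so \eqref{geo} follows from \eqref{ck} and
\eqref{tail}.

\emph{Step 4: residuals.} Let $(Q,a)$ now be the fixed point for $\varrho=\rho$,
the given $\Lambda$ and $Q_1=Q_0$, and take $(\bar u,\bar h)=(u,h)$. Then
$\|Q-Q_*\|_1\le\delta/2$ and $h=1/Q+O(\eps)$, which gives (i) and (ii). By
\eqref{inv} and \eqref{cancel},
\[
r_1=\eps D_tu-a=\eps D_t(1-\Pi)u,\qquad
D_tQ=-Q^{-1}\bigl[J\nabla(1-\Pi)(Qh)\bigr]\cdot\nabla Q .
\]
By \eqref{ck} and \eqref{tail}, both are $O(e^{-c\Lambda})$ in $\A^0(\rho/2,S)$.
Together with \eqref{pv}, this bounds $r_1$ and $r_2$ as required.

\emph{Step 5: comparison with $\mathcal B_\eps$.} Translate time by
$|t_0|\le S\rho/8$. The translated pair $(Q,a)$ lies in $\mathcal U$ for the
parameters $(\rho/2,\kappa)$, and it determines the translated $(u,h)$ through
\eqref{inv}. It satisfies
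\[
\eps D_tu-a=O(e^{-c\Lambda}),\qquad D_tQ=O(e^{-c\Lambda})
\qquad\text{in }\A^0(\rho/4,\kappa).
\]
Apply $\mathcal F_*$ to it, with $Q_1=Q(t_0)$. By \eqref{ck} and \eqref{tail},
removing the projections from $\mathcal F_*$ changes the result by
$O(e^{-c\Lambda_*})$. The last display and \eqref{cancel} then show that
$\mathcal F_*$ moves the translated pair by $O(e^{-c\Lambda})$. As $\mathcal F_*$
is a contraction, the pair lies within $O(e^{-c\Lambda})$ of its fixed point.
Evaluating the corresponding $(u,h)$ at $t=0$ completes the proof of (iii).
\end{proof}

Gravity waves have speed $\eps^{-1/2}$, and a direct Sobolev estimate gives a
growth rate of that size. The second lemma, proved in the appendix, gives a rate
independent of $\eps$.

\begin{lemma}\label{l:stab}
Let $(\bar u,\bar h)$ be smooth and satisfy (ii) on $|t|\le T$, with
$\|r_1\|_{H^3}+\|r_2\|_{H^3}\le d$. There are $c_0,C_1>0$, depending only on the
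bounds in (ii), such that the following holds for $0<\eps\le1$. If
$\eps^{-7}e^{C_1T}d\le c_0$, then every solution of \eqref{swe} with smooth data
within $d$ of $(\bar u,\bar h)(0)$ in $H^3$ is smooth for $|t|\le T$, and
\[
\|(u,h)(t)-(\bar u,\bar h)(t)\|_{H^3}\le C_1\eps^{-7}e^{C_1|t|}d .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:swe}]
Put $T_0=\kappa\rho/8$. For $|t|\le T_0$ take $\Lambda=\kappa^2/\eps$ and $T=T_0$.
For $|t|>T_0$ take $\Lambda=(T_0/(\eps|t|))^{1/2}$ and $T=|t|$. In both cases
Lemma~\ref{l:approx} gives an approximate solution on $[-T,T]$. By (i) and (iii) at
time zero, it satisfies the hypotheses of Lemma~\ref{l:stab} with
$d=Ce^{-c\Lambda}$.

If $|t|\le c'\eps^{-1/3}$ with $c'$ small, then $C_1T\le c\Lambda/4$ and
$\Lambda\ge\eps^{-1/3}$. Hence $\eps^{-7}e^{C_1T}d\le e^{-c\Lambda/2}$ for small
$\eps$. The exact solution therefore exists up to time $t$, and lies within
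$Ce^{-c\Lambda/2}$ of $\mathcal B_\eps(\bar Q(t))\in\mathcal M_\eps$.
\end{proof}

\section{Summary and outlook}\label{s:summary}

For one parcel, the normal form remainder and the lifetime of geostrophic balance
are now known up to constant factors over the class \eqref{hyp}. The same remainder
estimate holds for any number of parcels with bounded velocities. Mean-square
balance persists for exponentially long times in the regularised shallow-water
equations, and the unregularised equations have an exponentially accurate slow
manifold.

Two gaps remain. For many parcels with unrestricted velocities, the best exponent
lies between $\pi\sigma/4$ and $\sigma$, and we have not determined it. For the
unregularised equations we do not obtain a normal form valid over exponentially
long times. We control balanced solutions for $O(\eps^{-4/3})$ inertial periods,
and prove the accuracy $e^{-c/\eps}$ only for the first $O(\eps^{-1})$ of them. We
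do not know whether either time is optimal. The time-dependent potentials and
symplectic time-stepping methods considered in \cite{CR} have not been treated
here.

\begin{thebibliography}{99}\small
\bibitem{BG} D.~Bambusi and A.~Giorgilli, Exponential stability of states close to
resonance in infinite-dimensional Hamiltonian systems, \emph{J. Stat. Phys.} 71
(1993).
\bibitem{BGG} G.~Benettin, L.~Galgani and A.~Giorgilli, Realization of holonomic
constraints and freezing of high frequency degrees of freedom in the light of
classical perturbation theory I, \emph{Comm. Math. Phys.} 113 (1987).
\bibitem{Bu} J.~W.~Burby, Guiding center dynamics as motion on a formal slow
manifold in loop space, \emph{J. Math. Phys.} 61 (2020).
\bibitem{CT} B.~Cheng and E.~Tadmor, Long time existence of smooth solutions for
the rapidly rotating shallow-water and Euler equations, arXiv:0706.0758.
\bibitem{CR} C.~J.~Cotter and S.~Reich, Semi-geostrophic particle motion and
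exponentially accurate normal forms, arXiv:math/0510461.
\bibitem{DDM} V.~Duch\^ene, A.~Duran and K.~Msheik, Three-scale singular limits
with applications to rapidly rotating fluids and the hyperbolization of dispersive
systems, arXiv:2606.01913.
\bibitem{GL} V.~Gelfreich and L.~Lerman, Almost invariant elliptic manifold in a
singularly perturbed Hamiltonian system, \emph{Nonlinearity} 15 (2002).
\bibitem{GMO} G.~A.~Gottwald, H.~Mohamad and M.~Oliver, Optimal balance via
adiabatic invariance of approximate slow manifolds, arXiv:1708.08206.
\bibitem{KW} K.~U.~Kristiansen and C.~Wulff, Exponential estimates of symplectic
slow manifolds, \emph{J. Differential Equations} 261 (2016); arXiv:1208.4219.
\bibitem{Ma} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables}, Springer, 1984.
\bibitem{MS} K.~Matthies and A.~Scheel, Exponential averaging for Hamiltonian
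evolution equations, \emph{Trans. Amer. Math. Soc.} 355 (2003).
\bibitem{MN} M.~E.~McIntyre and W.~A.~Norton, Potential vorticity inversion on a
hemisphere, \emph{J. Atmos. Sci.} 57 (2000).
\bibitem{Mo} J.~Moser, On the volume elements on a manifold, \emph{Trans. Amer.
Math. Soc.} 120 (1965).
\bibitem{Ne} A.~I.~Neishtadt, The separation of motions in systems with rapidly
rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984).
\bibitem{Su} T.~Su, On the accuracy of conservation of adiabatic invariants in
slow-fast systems, arXiv:1103.1595.
\bibitem{TW1} R.~Temam and D.~Wirosoetisno, Exponential approximations for the
primitive equations of the ocean, arXiv:math/0608520.
\bibitem{TW2} R.~Temam and D.~Wirosoetisno, Stability of the slow manifold in the
primitive equations, arXiv:0808.2878.
\bibitem{Tr1} D.~V.~Treschev, The method of continuous averaging in the problem of
separation of fast and slow motions, \emph{Regul. Chaotic Dyn.} 2 (1997), no.~3--4,
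9--20.
\bibitem{Tr2} D.~Treschev, Continuous averaging in dynamical systems,
arXiv:math/0304459.
\bibitem{ZSUC} G.~M.~Zaslavsky, R.~Z.~Sagdeev, D.~A.~Usikov and A.~A.~Chernikov,
\emph{Weak Chaos and Quasi-Regular Patterns}, Cambridge University Press, 1991.
\end{thebibliography}

\section*{Appendix. Proof of Lemma~\ref{l:stab}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For fixed $\eps$ the system \eqref{swe} is symmetrisable hyperbolic. A smooth
solution therefore continues as long as it is bounded in $C^1$ and $h$ is bounded
away from zero \cite[Chapter~2]{Ma}. Let primes denote differences between the
exact and approximate solutions. By a continuity argument, it suffices to prove the
estimate while $\|u'\|_{H^3}+\|h'\|_{H^3}$ is below a small constant. Then $u$ and
$h$ are bounded in $H^3$, and $h$ is bounded below. We treat $t\ge0$; negative
times are handled in the same way.

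Put $\vartheta=\nabla\cdot u'$, and let $D_t$ refer to the exact velocity. We have
\begin{align}
\eps D_tu'-Ju'+\nabla h'&=-\eps u'\cdot\nabla\bar u-r_1,\label{a1}\\
D_th'+h\vartheta&=-u'\cdot\nabla\bar h-h'\nabla\cdot\bar u-r_2,\label{a2}\\
D_tQ'&=-u'\cdot\nabla\bar Q-(\curl r_1-\bar Qr_2)/\bar h,\label{a3}
\end{align}
and $\eps\curl u'=hQ'+\bar Qh'$. Define
\[
Z^2=\eps\|u'\|_{H^3}^2+\|h'\|_{H^3}^2,\qquad
\mathcal N=\|u'\|_{H^2}+\|h'\|_{H^2}+\|Q'\|_{H^2}+d .
\]
Then $\|\curl u'\|_{H^2}\le C\mathcal N/\eps$. We use the embeddings
$H^1\subset L^4$ and $H^2\subset L^\infty$ throughout.

\emph{Low order.} Let $E_0=\int(\eps h|u'|^2+h'^2)$. In $\dot E_0/2$ the Coriolis
term vanishes, and the terms coupling $u'$ and $h'$ add up to
$\int h'u'\cdot\nabla(h-\bar h)=-\frac12\int h'^2\vartheta$. Together with the usual
transport estimate for \eqref{a3}, this gives
\begin{equation}\label{a4}
\dot E_0\le CE_0+C\eps^{-1}d^2,\qquad
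\frac d{dt}\|Q'\|_{H^2}^2\le C\mathcal N^2 .
\end{equation}

\emph{Top order.} Put $\varphi=\Delta h'$. Apply $\Delta\nabla\cdot$ to \eqref{a1}
and $\nabla\Delta$ to \eqref{a2}. The result is
\begin{align*}
\eps D_t\Delta\vartheta+\Delta\varphi&=f_1,\\
D_t\nabla\varphi+h\nabla\Delta\vartheta+\Delta\vartheta\,\nabla h
+3(\nabla h\cdot\nabla)\nabla\vartheta&=f_2,
\end{align*}
where
\[
\|f_1\|_{L^2}\le C(\eps\|u'\|_{H^3}+\mathcal N/\eps),\qquad
\|f_2\|_{L^2}\le C(\|h'\|_{H^3}+\mathcal N/\eps).
\]
In the first equation, the Coriolis term contributes $\Delta\curl u'$ to $f_1$. In
the second, two copies of $(\nabla h\cdot\nabla)\nabla\vartheta$ come from
$\nabla\Delta(h\vartheta)$. The third comes from
$\nabla\Delta(u'\cdot\nabla\bar h)$, on writing
$\Delta u'=\nabla\vartheta-J\nabla\curl u'$ and replacing $\bar h$ by $h$. That
replacement, and all remaining products in which $h'$ is differentiated, are
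bounded in $L^2$ by $C\|h'\|_{H^3}$. The remaining products of $u'$ with $\bar h$
involve at most two derivatives of $u'$.

We choose the weights in
\[
E_3=\int\bigl(\eps h^4(\Delta\vartheta)^2+h^3|\nabla\varphi|^2\bigr)
\]
so that the coupling terms cancel to leading order. The contributions to
$\dot E_3$ of $f_1$, of $f_2$ and of $D_th=-h\nabla\cdot u$ are at most
$C(Z^2+\eps^{-3}\mathcal N^2)$. After one integration by parts, the other terms in
$\dot E_3/2$ are, with summation over $j$ and $l$,
\[
3\int h^3\partial_lh\,\bigl(\Delta\vartheta\,\partial_l\varphi
-\partial_l\partial_j\vartheta\,\partial_j\varphi\bigr)
=3\int h^3\partial_lh\,\bigl[\partial_j(\partial_j\vartheta\,\partial_l\varphi)
-\partial_l(\partial_j\vartheta\,\partial_j\varphi)\bigr].
\]
A further integration by parts bounds this by
\[
C\int(1+|\nabla^2h'|)\,|\nabla\vartheta|\,|\nabla\varphi|
\le C(\mathcal N+\|h'\|_{H^3})\|h'\|_{H^3}.
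\]
Hence
\begin{equation}\label{a5}
\dot E_3\le C(Z^2+\eps^{-3}\mathcal N^2).
\end{equation}

\emph{Conclusion.} Let
\[
E=E_3+\eps^{-3}\|Q'\|_{H^2}^2+\eps^{-12}E_0+\eps^{-13}d^2 .
\]
The interpolation inequality
$\|g\|_{H^2}\le C\|g\|_{L^2}^{1/3}\|g\|_{H^3}^{2/3}$ and Young's inequality give
$\eps^{-3}\mathcal N^2\le\alpha Z^2+C_\alpha E$ for every $\alpha>0$. Recovering
$u'$ from its divergence, its curl and its $L^2$ norm gives
$Z^2\le CE+C\eps^{-1}\mathcal N^2$. Taking $\alpha$ small, we obtain
$Z^2+\eps^{-3}\mathcal N^2\le CE$.

By \eqref{a4} and \eqref{a5}, $\dot E\le CE$ with $C$ independent of $\eps$. Since
$E(0)\le C\eps^{-13}d^2$, it follows that
\[
\|u'\|_{H^3}^2+\|h'\|_{H^3}^2\le Z^2/\eps\le C\eps^{-14}e^{Ct}d^2 .
\]
For small $c_0$ this closes the continuity argument and proves the lemma. \qed

\end{document}
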